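\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label={\upshape(\arabic*)},nosep}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\catmod}{\mathsf{mod}}
\DeclareMathOperator{\cm}{\mathsf{cm}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
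\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\rank}{rank}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\KE}[1]{\ensuremath{\mathrm K^{#1}\mathrm E}}

\begin{document}
\title{When are K$^n$E-closed subcategories iterated torsion-free classes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi and Saito identified the subcategories closed under kernels and extensions with the torsion-free classes of torsion-free classes. Uchida asked whether closure under $(n-1)$-kernels and extensions likewise characterizes $n$-fold torsion-free classes. We first show that the answer is negative for every $n\ge3$. For $n\ge6$ it is negative even over a commutative three-dimensional hypersurface. Next, we prove that over a commutative noetherian ring of dimension at most two, closure under $2$-kernels and extensions forces closure under kernels. Hence every iterated torsion-free class over such a ring is $2$-fold. As an application, we classify the torsion classes, torsion-free classes and Serre subcategories of the category of maximal Cohen--Macaulay modules over a Cohen--Macaulay ring of dimension at most two. This classification fails in dimension three.
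\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\catmod R$ for the category of finitely generated modules over a commutative noetherian ring $R$. Many classes of subcategories of $\catmod R$ can be read off from $\Spec R$. Serre subcategories correspond to specialization-closed subsets by Gabriel \cite{Gab}, and torsion-free classes correspond to arbitrary subsets by Takahashi \cite{Tak}. Several other closure conditions lead back to one of these two classes \cite{SW,IMST}.

Closure under kernels and extensions leads to a new class, the \emph{KE-closed} subcategories. Kobayashi and Saito \cite{KS1} found that, in any abelian category, these are exactly the torsion-free classes of torsion-free classes. They also proved that the second step produces nothing new in $\catmod R$ when $\dim R\le1$. In \cite{KS2} they showed that a KE-closed subcategory $\X$ of $\catmod R$ is always determined by its \emph{depth function} $\pp\mapsto\inf\{\depth X_\pp\mid X\in\X\}$.

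Both sides of their characterization have higher versions. Passing to a torsion-free class $n$ times gives the \emph{$n$-fold torsion-free classes} of Uchida \cite{Uch}. Replacing kernels by the $n$-kernels of Matsui and Takahashi \cite{MT} gives the \emph{\KE{n}-closed} subcategories. The known implications are as follows (see Section \ref{s:pre} for the definitions):
\[
\begin{array}{ccccccccc}
\text{torsion-free}&\Rightarrow&\text{$2$-fold}&\Rightarrow&\text{$3$-fold}&\Rightarrow&\text{$4$-fold}&\Rightarrow&\cdots\\
\Updownarrow&&\Updownarrow&&\Downarrow&&\Downarrow&&\\
\text{\KE{0}-closed}&\Rightarrow&\text{KE-closed}&\Rightarrow&\text{\KE{2}-closed}&\Rightarrow&\text{\KE{3}-closed}&\Rightarrow&\cdots.
\end{array}
\]
Uchida asked whether all the vertical arrows can be reversed.

\begin{ques}[{\cite[Question 1]{Uch}}]
Is every \KE{n-1}-closed subcategory of an abelian category an $n$-fold torsion-free class?
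\end{ques}

He gave a positive answer for the left half of a hereditary cotorsion pair in an abelian category with enough projectives and injectives. Our first result settles the question: it has a positive answer for all abelian categories if and only if $n\le2$.

\begin{thma}[$=$ Theorems \ref{thm:algebra} and \ref{thm:quartic}]\label{A}
Each of the following subcategories exists and is not an $m$-fold torsion-free class for any $m$.
\begin{enumerate}
\item A \KE{2}-closed subcategory of $\catmod\Lambda$, where $\Lambda$ is a five-dimensional algebra over any given field.
\item A \KE{5}-closed subcategory of $\catmod R$, where $R$ is a commutative three-dimensional complete local hypersurface over $\CC$ with an isolated singularity.
\end{enumerate}
\end{thma}

Commutative rings of smaller dimension behave quite differently. The next result needs no assumption on the singularities or the formal fibres of the ring.

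\begin{thma}[$=$ Theorem \ref{thm:dim2} and Corollary \ref{cor:collapse}]\label{B}
Let $R$ be a commutative noetherian ring with $\dim R\le2$. The following are equivalent for a subcategory $\X$ of $\catmod R$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\X$ is KE-closed.
\item $\X$ is \KE{2}-closed.
\item $\X$ is an $n$-fold torsion-free class for some $n$.
\end{enumerate}
Over a Cohen--Macaulay ring of dimension at least three, neither \textup{(ii)} nor \textup{(iii)} implies \textup{(i)}.
\end{thma}

Thus Uchida's question has a positive answer for $n=3$ when $\dim R\le2$. Moreover, the classification in \cite[Theorem A]{KS2} then covers all iterated torsion-free classes. They are determined by their depth functions, and for $(S_2)$-excellent $R$ they correspond to the $2$-Bass functions introduced there. For commutative rings, we do not decide the question for $3\le n\le5$ in arbitrary dimension, nor for $n\ge4$ in dimension at most two.

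The proof of Theorem \ref{B} carries the idea of \cite{KS1} one level up. There, closure under kernels is tested inside a larger torsion-free class, and the one-dimensional case is handled by passing to finite birational extensions. We attach to a \KE{2}-closed subcategory $\X$ a larger subcategory $\X^\sharp$. It becomes KE-closed on restriction to a suitable finite birational extension $S$ of each curve in the support of $\X$, so the theorem of \cite{KS1} applies over $S$. To return to the curve, we show that a power of any torsion-free module is filtered by $S$-modules (Lemma \ref{lem:split}).

The same tools apply to the exact category $\cm R$ of maximal Cohen--Macaulay modules. For a Cohen--Macaulay ring of dimension one, Saito \cite{Sai} classified its Serre subcategories, and Kobayashi and Saito \cite{KS1} classified its torsion(-free) classes. We extend these results as far as the dimension allows.

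\begin{thma}[$=$ Theorems \ref{thm:cm} and \ref{thm:conifold}]\label{C}
Let $R$ be a Cohen--Macaulay ring.
\begin{enumerate}
\item If $\dim R\le2$, then the torsion classes, torsion-free classes and Serre subcategories of $\cm R$ coincide, and they correspond bijectively to the subsets of $\Min R$.
\item If $R=\CC[[a,b,c,d]]/(ad-bc)$, then $\cm R$ has a nonzero proper Serre subcategory. It is a $4$-fold but not a $3$-fold torsion-free class of $\catmod R$, and it has the same depth function as $\cm R$.
\end{enumerate}
\end{thma}

Kosaka, Takahashi and Tanigawa \cite{KTT} recently classified the weak torsion \emph{pairs} in $\cm R$ by the subsets of $\Min R$, for a local hypersurface $R$ of any dimension. The two halves of such a pair are Hom-orthogonal. Theorem \ref{C} concerns subcategories defined by closure conditions alone, and part (2) shows that the two problems have different answers.

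\medskip\noindent\textbf{Conventions.}
Subcategories are full and closed under isomorphisms. Modules are finitely generated unless they are fields or rings of fractions, or integral closures. We write $M^a$ for the direct sum of $a$ copies of $M$, and $\kappa(\pp)$ for the residue field at a prime $\pp$. The depth of $M_\pp$ is taken over $R_\pp$, and the zero module has infinite depth. For a subcategory $\X$ of $\catmod R$, the set $\Ass\X$ is the union of the sets $\Ass X$ with $X\in\X$.

\section{Preliminaries: higher kernels and iterated torsion-free classes}\label{s:pre}

This section fixes the terminology and collects the known results we use. Let $\A$ be an abelian category. For a subcategory $\X$, we write $\Sub\X$ and $\Fac\X$ for the subobjects and the quotients of its objects. We write $\Filt\X$ for the objects having a finite filtration with factors in $\X$.

\begin{dfn}[\cite{MT,Uch}]
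An additive subcategory $\X$ of $\A$ is \emph{closed under $n$-kernels} if $K\in\X$ whenever there is an exact sequence
\[
0\to K\to X^0\to X^1\to\cdots\to X^n
\]
with all $X^i\in\X$. It is \emph{\KE{n}-closed} if it is also closed under extensions. For $n=1$ we say \emph{KE-closed}.
\end{dfn}

A \KE{n}-closed subcategory is \KE{n+1}-closed. It is also closed under direct summands, as one sees by composing the two projections of $A\oplus B$ alternately.

\begin{dfn}[\cite{KS1,Uch}]
Let $\E$ be an extension-closed additive subcategory of $\A$. A \emph{conflation} of $\E$ is a short exact sequence $0\to A\to B\to C\to0$ with all terms in $\E$. Let $\X\subseteq\E$ be an extension-closed additive subcategory.
\begin{enumerate}
\item $\X$ is a \emph{torsion-free class of $\E$} if $B\in\X$ implies $A\in\X$ in every conflation.
\item $\X$ is a \emph{torsion class of $\E$} if $B\in\X$ implies $C\in\X$ in every conflation.
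\item $\X$ is a \emph{Serre subcategory of $\E$} if both conditions hold.
\item $\X$ is an \emph{$n$-fold torsion-free class of $\A$} if there is a chain $\X=\F_n\subseteq\cdots\subseteq\F_0=\A$ in which each $\F_{i+1}$ is a torsion-free class of $\F_i$.
\end{enumerate}
\end{dfn}

\begin{fct}[{\cite[Proposition 3.1]{KS1}, \cite[Section 3]{Uch}}]\label{fct:fold}
Every $n$-fold torsion-free class of $\A$ is \KE{n-1}-closed. The converse holds for $n\le2$.
\end{fct}

\begin{fct}[{\cite[Theorem A]{KS1}}]\label{fct:KS}
If $S$ is a commutative noetherian ring with $\dim S\le1$, then every KE-closed subcategory of $\catmod S$ is closed under submodules.
\end{fct}

Besides the depth lemma, we use the following standard facts freely.

\begin{fct}\label{fct:basic}
Let $R$ be a commutative noetherian ring, $L,N\in\catmod R$ and $\qq\in\Spec R$.
\begin{enumerate}
\item $\Ass\Hom_R(L,N)=\Supp L\cap\Ass N$.
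\item $\depth\Hom_R(L,N)_\qq\ge\min\{2,\depth N_\qq\}$.
\item If $\pp\in\Ass N$ and $\pp\subseteq\qq$, then $\depth N_\qq\le\dim R_\qq/\pp R_\qq$.
\item $N$ has a finite filtration each of whose factors is a torsion-free $R/\pp$-module for some $\pp\in\Ass N$.
\end{enumerate}
\end{fct}
\begin{proof}
For (1)--(3), see \cite[Sections 1.2 and 1.4]{BH}. For (4), take $\pp$ maximal in $\Ass N$. Then $N_1=(0:_N\pp)$ is a nonzero torsion-free $R/\pp$-module. Multiplication by generators of $\pp$ embeds $N/N_1$ in a power of $N$, so $\Ass N/N_1\subseteq\Ass N$. Now use noetherian induction.
\end{proof}

\section{Comparing the two classes in an abelian category}\label{s:abelian}

In this section, we develop one tool for proving that a subcategory is KE-closed, and one for proving that it is not an iterated torsion-free class. We begin with the former.

\begin{dfn}
For an additive subcategory $\X$ of $\A$, let $\X^\sharp$ consist of the objects $Z$ such that every epimorphism $C\to Z$ with $C\in\X$ has its kernel in $\X$.
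\end{dfn}

\begin{lem}\label{lem:sharp}
Let $\X$ be a \KE{2}-closed subcategory of $\A$.
\begin{enumerate}
\item $\X^\sharp$ is additive and closed under extensions.
\item If $Z^a\in\X^\sharp$ for some $a\ge1$, then $Z\in\X^\sharp$.
\item If $0\to N\to E\to Z\to0$ is exact with $N\in\X$ and $E\in\X^\sharp$, then $Z\in\X^\sharp$.
\item The kernel of any morphism in $\X$ lies in $\X^\sharp$. In particular, if $\A=\catmod R$, then $\Hom_R(L,N)\in\X^\sharp$ for all $L\in\catmod R$ and $N\in\X$.
\item If $\Sub\X\subseteq\X^\sharp$, then $\X$ is KE-closed.
\end{enumerate}
\end{lem}
\begin{proof}
In (1)--(4), let $c\colon C\to Z$ be an epimorphism with $C\in\X$.

(1) Clearly $0\in\X^\sharp$. Suppose that $0\to Z'\to Z\to Z''\to0$ is exact with $Z',Z''\in\X^\sharp$. Then $C'=\Ker(C\to Z'')$ lies in $\X$, and $\Ker c$ is the kernel of the epimorphism $C'\to Z'$.

(2) We have $(\Ker c)^a\in\X$, and $\X$ is closed under direct summands.

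(3) The pullback $C\times_ZE$ is an extension of $C$ by $N$, so it lies in $\X$. It maps onto $E$ with kernel $\Ker c$.

(4) If $Z=\Ker(X^1\to X^2)$, then $0\to\Ker c\to C\to X^1\to X^2$ is exact. For the second assertion, apply $\Hom_R(-,N)$ to a free presentation of $L$.

(5) A morphism in $\X$ is an epimorphism onto its image, and this image lies in $\Sub\X$.
\end{proof}

The next proposition says that \emph{$2$-kernels in $\X$ give kernels in $\X^\sharp$}, as long as the objects involved are covered by $\X$.

\begin{prp}\label{prp:kernel}
Let $\X$ be a \KE{2}-closed subcategory of $\A$. If $g\colon G\to G'$ is a morphism with $G,G'\in\X^\sharp\cap\Fac\X$, then $\Ker g\in\X^\sharp$.
\end{prp}
\begin{proof}
Let $c\colon C\to\Ker g$ be an epimorphism with $C\in\X$. Choose epimorphisms $b\colon B\to G$ and $b'\colon B'\to G'$ with $B,B'\in\X$. Since $G,G'\in\X^\sharp$, the objects
\[
A=\Ker\bigl((c,b)\colon C\oplus B\to G\bigr),\qquad A'=\Ker\bigl((gb,b')\colon B\oplus B'\to G'\bigr)
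\]
lie in $\X$. We argue with elements, as the embedding theorem permits. Define $A\to A'$ by $(x,y)\mapsto(y,0)$, and $A'\to B'$ by $(y,z)\mapsto z$. The first map has kernel $\Ker c$. If $(y,0)\in A'$, then $b(y)\in\Ker g=\Ima c$, so $(y,0)$ comes from $A$. Hence
\[
0\to\Ker c\to A\to A'\to B'
\]
is exact, and $\Ker c\in\X$.
\end{proof}

We turn to the opposite direction. The following two lemmas underlie both parts of Theorem \ref{A}.

\begin{lem}\label{lem:obstruction}
Let $\X$ be an $m$-fold torsion-free class of $\A$. Suppose that $0\to L\to P\to E\to0$ is exact with $P\in\X$ and $E\in\Filt(\X\cup\{L\})$. Then $L\in\X$.
\end{lem}
\begin{proof}
Take a chain $\X=\F_m\subseteq\cdots\subseteq\F_0=\A$ as in the definition. If $L\in\F_i$ with $i<m$, then $E\in\F_i$, so the sequence is a conflation of $\F_i$. As $P\in\F_{i+1}$, we get $L\in\F_{i+1}$. The claim follows by induction on $i$.
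\end{proof}

Let $T_1,\dots,T_r$ be nonzero objects of $\A$, and let $\X$ consist of the finite direct sums of copies of them. A complex in $\X$, with a decomposition of each term, is called \emph{minimal} if no matrix entry $T_i\to T_j$ of a differential is an isomorphism.

\begin{lem}\label{lem:minimal}
In this situation, let $n\ge2$. Suppose that $X^1=0$ for every minimal complex $X^0\to\cdots\to X^n$ in $\X$ that is exact at $X^1,\dots,X^{n-1}$. Then $\X$ is closed under $n$-kernels.
\end{lem}
\begin{proof}
An invertible matrix entry allows us to split off a summand $T_i\xrightarrow{1}T_i$ by Gaussian elimination. This deletes one summand from each of two adjacent terms and does not change the cohomology. So we may assume that a given complex is minimal, and then $\Ker(X^0\to X^1)=X^0\in\X$.
\end{proof}

Let $k$ be a field. Let $\Lambda$ be the path algebra of the quiver $1\rightleftarrows2$ modulo the path of length two from $2$ to itself. This is the Auslander algebra of $k[x]/(x^2)$, and it has dimension five. Denote its simple modules by $S_1$ and $S_2$. The projective cover $P$ of $S_1$ is uniserial with factors $S_1,S_2,S_1$, and it is also injective.

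\begin{thm}\label{thm:algebra}
The subcategory $\X=\add(P\oplus S_2)$ of $\catmod\Lambda$ is \KE{2}-closed, and it is not an $m$-fold torsion-free class for any $m$. Hence Uchida's question has a negative answer for every $n\ge3$.
\end{thm}
\begin{proof}
The module $P$ is projective and injective, and the quiver has no loop. Thus $\Ext^1_\Lambda(\X,\X)=0$, and $\X$ is closed under extensions.

There are no nonzero maps between $P$ and $S_2$. We have $\End_\Lambda(P)=k\oplus k\varepsilon$, where $\varepsilon$ is the composite $P\to S_1\to P$. So a differential of a minimal complex is a matrix of multiples of $\varepsilon$ between the copies of $P$. The dimension of its image is at most one third of that of its source, and at most one third of that of its target. If $X^0\to X^1\to X^2$ is minimal and exact, it follows that $\dim_kX^1\le\frac23\dim_kX^1$, so $X^1=0$. By Lemma \ref{lem:minimal}, $\X$ is closed under $2$-kernels.

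Finally, $S_1\notin\X$, while $S_1$ embeds in $P$ with quotient in $\Filt\{S_1,S_2\}$. Now apply Lemma \ref{lem:obstruction}.
\end{proof}

\section{Classifying iterated torsion-free classes}\label{s:comm}

From now on, $R$ is a commutative noetherian ring. We first find modules of dimension at most one in $\X^\sharp$ (\S\ref{ss:1}). We then prove Theorem \ref{B} (\S\ref{ss:2}) and construct the commutative counterexample (\S\ref{ss:3}).

\subsection{The one-dimensional case}\label{ss:1}
We need two lemmas on finite birational extensions. The first goes up to an extension all of whose modules are covered by a given module.

\begin{lem}\label{lem:generate}
Let $D$ be a noetherian domain with $\dim D\le1$ and fraction field $K$. Let $N$ be a $D$-module with $K\otimes_DN\ne0$. Then there is a ring $D\subseteq S\subseteq K$, finite over $D$, such that every $S$-module is a quotient of a power of $N$ as a $D$-module.
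\end{lem}
\begin{proof}
Some nonzero ideal $I=(a_1,\dots,a_r)$ of $D$ is a quotient of $N$. By the Krull--Akizuki theorem, the integral closure $\overline D$ of $D$ is a Dedekind domain or a field, so $I\overline D$ is invertible. Choose $b_i\in K$ with $b_iI\subseteq\overline D$ and $\sum_ia_ib_i=1$. The ring $S=D[a_jb_i\mid 1\le i,j\le r]$ is finite over $D$. Let $s_1,\dots,s_l$ generate it as a $D$-module. The sum of the images of the maps $I\to S$, $u\mapsto s_hb_iu$, contains every $s_h$. Thus $S$ is a quotient of a power of $I$, and the claim follows.
\end{proof}

The second lemma comes back down. Its proof uses the standard device of splitting monic polynomials over a finite free extension.

\begin{lem}\label{lem:split}
Let $D$ be a noetherian domain with fraction field $K$, and let $D\subseteq S\subseteq K$ be a ring finite over $D$. For every torsion-free $D$-module $Z$, some power $Z^a$ with $a\ge1$ has a finite filtration by $D$-submodules whose factors are torsion-free $S$-modules.
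\end{lem}
\begin{proof}
Write $S=D[u_1,\dots,u_r]$, and choose monic polynomials $p_i\in D[T]$ with $p_i(u_i)=0$. Adjoining roots one at a time, we obtain a commutative $D$-algebra $D'$, free of some rank $a\ge1$, such that $p_i=\prod_j(T-t_{ij})$ in $D'[T]$ for all $i$. As a $D$-module, $D'\otimes_DZ\cong Z^a$.

By Fact \ref{fct:basic}\,(4), the $D'$-module $D'\otimes_DZ$ is filtered by torsion-free $D'/\mathfrak P$-modules with $\mathfrak P\in\Ass_{D'}(D'\otimes_DZ)$. For such $\mathfrak P$ we have $\mathfrak P\cap D=0$, because $Z^a$ is torsion-free. So the fraction field of $D'/\mathfrak P$ contains $K$. In this field $\prod_j(u_i-t_{ij})=0$, and therefore $u_i$ is the image of some $t_{ij}$. Hence $S\subseteq D'/\mathfrak P$, and each factor is a torsion-free $S$-module.
\end{proof}

For the rest of this subsection, $\X$ is a \KE{2}-closed subcategory of $\catmod R$. The next lemma removes unwanted associated primes.

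\begin{lem}\label{lem:shrink}
Let $N\in\X$, and let $\ia$ be an ideal with $N/\ia^rN\in\X^\sharp$ for all $r$. Then there is $N'\in\X$ such that $\Ass N'=\Ass N\setminus V(\ia)$ and $N'_\pp=N_\pp$ for all $\pp\notin V(\ia)$.
\end{lem}
\begin{proof}
We have $\ia^rN\in\X$ for all $r$. By the Artin--Rees lemma, $\ia^rN\cap\Gamma_\ia(N)=0$ for large $r$. Put $N'=\ia^rN$ for such an $r$.
\end{proof}

\begin{prp}\label{prp:curve}
Let $\pp$ be a prime with $\dim R/\pp\le1$, and suppose that $\depth N_\pp\le1$ for some $N\in\X$. Then every torsion-free $R/\pp$-module lies in $\X^\sharp$.
\end{prp}
\begin{proof}
Put $D=R/\pp$. Apply Lemma \ref{lem:generate} to $N/\pp N$ to obtain a finite birational extension $S$ of $D$ all of whose modules lie in $\Fac\X$. Let $\Y\subseteq\catmod S$ consist of the $S$-modules that lie in $\X^\sharp$ as $R$-modules. By Lemma \ref{lem:sharp}\,(1) and Proposition \ref{prp:kernel}, $\Y$ is KE-closed. By Fact \ref{fct:KS}, it is closed under submodules.

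It is enough to find $W\in\Y$ with $W_\pp\ne0$. Indeed, $S$ then embeds in $W$, so $\Y$ contains all torsion-free $S$-modules. Lemma \ref{lem:split} and Lemma \ref{lem:sharp}\,(1),\,(2) then give the assertion. Note that $S_\pp=\kappa(\pp)$.

Suppose that $\depth N_\pp=0$. Then $W=\Hom_R(S,N)$ lies in $\Y$ by Lemma \ref{lem:sharp}\,(4), and $W_\pp\ne0$. This proves the proposition for all primes in $\Ass\X$ of dimension at most one.

Suppose that $\depth N_\pp=1$. The associated primes of $N$ containing $\pp$ are maximal ideals different from $\pp$. Let $\ia$ be their product, with $\ia=R$ if there are none. Their residue fields lie in $\X^\sharp$ by the case just proved, and hence so does $N/\ia^rN$ for all $r$. By Lemma \ref{lem:shrink}, there is $N'\in\X$ with $N'_\pp=N_\pp$ and $\Ass N'\cap V(\pp)=\emptyset$. Then $\Hom_R(S,N')=0$. An exact sequence $0\to\Omega\to R^a\to S\to0$ therefore gives an exact sequence
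\[
0\to(N')^a\to\Hom_R(\Omega,N')\to\Ext^1_R(S,N')\to0.
\]
By Lemma \ref{lem:sharp}\,(3),\,(4), the $S$-module $W=\Ext^1_R(S,N')$ lies in $\Y$. Finally, $W_\pp=\Ext^1_{R_\pp}(\kappa(\pp),N_\pp)\ne0$.
\end{proof}

Combining this with Fact \ref{fct:basic}\,(4), we get the form in which the proposition is used.

\begin{cor}\label{cor:curve}
Let $Y\in\catmod R$. Suppose that for each $\qq\in\Ass Y$ we have $\dim R/\qq\le1$ and $\depth N_\qq\le1$ for some $N\in\X$. Then $Y\in\X^\sharp$.\qed
\end{cor}

\subsection{The two-dimensional case}\label{ss:2}
In dimension two, a torsion-free module over a component of $\Spec R$ differs from a Hom-module only along curves. This gives our main positive result.

\begin{thm}\label{thm:dim2}
If $\dim R\le2$, then every \KE{2}-closed subcategory $\X$ of $\catmod R$ is KE-closed.
\end{thm}
\begin{proof}
By Lemma \ref{lem:sharp}\,(5), we must show that $\Sub\X\subseteq\X^\sharp$. By Fact \ref{fct:basic}\,(4), it suffices to show that $Z\in\X^\sharp$ when $Z$ is a nonzero torsion-free $R/\pp$-module and $\pp\in\Ass N$ for some $N\in\X$. In view of Proposition \ref{prp:curve}, we may assume that $\dim R/\pp=2$.

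Let $\ia$ be the product of the associated primes of $N$ of dimension at most one. Every $\qq\in V(\ia)$ satisfies $\dim R/\qq\le1$, and also $\depth N_\qq\le1$ by Fact \ref{fct:basic}\,(3). So $\pp\notin V(\ia)$, and $N/\ia^rN\in\X^\sharp$ for all $r$ by Corollary \ref{cor:curve}. By Lemma \ref{lem:shrink}, we may thus assume that all associated primes of $N$ have dimension two.

Put $W=\Hom_R(R/\pp,N)$. It lies in $\X^\sharp$, and $\Ass W=\{\pp\}$, so it is a torsion-free $R/\pp$-module of some rank $t\ge1$. Let $s$ be the rank of $Z$. There is an exact sequence
\[
0\to W^s\to Z^t\to Y\to0\qquad\text{with }Y_\pp=0.
\]
Take $\qq\in\Ass Y$. Then $\qq\supsetneq\pp$, so $\dim R/\qq\le1$ and $\depth Z_\qq\ge1$. The depth lemma gives $\depth W_\qq=1$, and then $\depth N_\qq\le1$ by Fact \ref{fct:basic}\,(2). Hence $Y\in\X^\sharp$ by Corollary \ref{cor:curve}. Lemma \ref{lem:sharp}\,(1),\,(2) now give $Z^t\in\X^\sharp$ and $Z\in\X^\sharp$.
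\end{proof}

\begin{cor}\label{cor:collapse}
\leavevmode
\begin{enumerate}
\item If $\dim R\le2$, then for every $n\ge2$ the $n$-fold torsion-free classes of $\catmod R$ are exactly the KE-closed subcategories.
\item If $R$ is Cohen--Macaulay and $\dim R\ge3$, then some $3$-fold torsion-free class of $\catmod R$ is not KE-closed.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Fact \ref{fct:fold} and Theorem \ref{thm:dim2}, every $3$-fold torsion-free class is $2$-fold. In other words, a torsion-free class of a $2$-fold class is again $2$-fold. The claim follows by induction on $n$.

(2) Take a prime $\pp$ of height three, and put $\F_i=\{M\mid\depth M_\pp\ge i\}$. By the depth lemma, $\F_{i+1}$ is a torsion-free class of $\F_i$. So $\F_3$ is $3$-fold, and it contains $R$. A second syzygy of $R/\pp$ is the kernel of a map of free modules, but it has depth two at $\pp$.
\end{proof}

\subsection{The three-dimensional case}\label{ss:3}
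We now reproduce the mechanism of Theorem \ref{thm:algebra} over a commutative ring. The role of the simple modules is played by Ulrich line bundles on a quartic surface. Recall that a vector bundle $U$ on a projective surface is \emph{Ulrich} if $U(-1)$ and $U(-2)$ have no cohomology. Extensions of Ulrich bundles are Ulrich. We use the following results over $\CC$.

\begin{fct}\label{fct:K3}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Corollary 2.9]{Mor}, \cite[Chapter 8]{Huy})} Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is isometric to the Picard lattice of a projective K3 surface. The isometry can be chosen so that a given class of positive square is nef.
\item \textup{(\cite{SD})} Let $H$ be a nef class with $H^2=4$ on a K3 surface. If there is no class $D$ with $(D^2,D\cdot H)\in\{(-2,0),(0,1),(0,2)\}$, then $H$ embeds the surface as a smooth quartic in $\mathbb P^3$.
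\item \textup{(\cite[Proposition 2.1]{ES})} Let $U$ be an Ulrich bundle on a smooth quartic surface $Y$, and let $x_1,x_2,x_3$ be linear forms without a common zero on $Y$. Then $\Gamma_*(U)=\bigoplus_tH^0(U(t))$ is a free $\CC[x_1,x_2,x_3]$-module with $4\rank U$ generators, all of degree zero. Moreover, $H^1(U(t))=0$ for all $t$.
\end{enumerate}
\end{fct}

On a K3 surface, Serre duality reads $\Ext^i(U,V)\cong\Ext^{2-i}(V,U)^*$. The Riemann--Roch formula for a line bundle $D$ is $\chi(D)=2+D^2/2$.

\begin{lem}\label{lem:lines}
There is a smooth quartic surface $Y\subseteq\mathbb P^3$ with Ulrich line bundles $L_1,L_2,L_3$ such that:
\begin{enumerate}
\item $\Hom(L_i,L_j)=0$ for $i\ne j$;
\item $\Ext^1(L_i,L_j)$ is one-dimensional if $|i-j|=1$, and is zero otherwise;
\item $\Ext^1(L_i,L_j(t))=0$ for all $i,j$ and all $t\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the even lattice with basis $H,L_1,L_2,L_3$ and Gram matrix
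\[
\begin{pmatrix}4&6&6&6\\6&4&7&6\\6&7&4&7\\6&6&7&4\end{pmatrix}.
\]
For $D=aH+\sum_ib_iL_i$, the degree $D\cdot H$ is even, and $D^2=(D\cdot H)^2/4-q(b)$, where
\[
q(b)=2(b_1+b_2+b_3)^2+(b_1+b_3)^2+2b_1^2+3b_2^2+2b_3^2.
\]
We have $q(b)\ge4$ for $b\ne0$. So the lattice has signature $(1,3)$, and
\begin{equation}\label{eq:lattice}
D^2<-2\qquad\text{for all }D\ne0\text{ with }|D\cdot H|\le3.
\end{equation}
By Fact \ref{fct:K3}\,(1),\,(2), it is the Picard lattice of a smooth quartic $Y$ with hyperplane class $H$. An integral curve on $Y$ has square at least $-2$, so it has degree at least four by \eqref{eq:lattice}.

The classes $L_i-H$ and $2H-L_i$ have degree $2$ and square $-4$. Neither they nor their negatives are effective, and their Euler characteristics vanish. Thus $L_i$ is Ulrich.

Let $i\ne j$ and $\delta=L_j-L_i$. This class is nonzero of degree zero, so $H^0(\delta)=H^2(\delta)=0$. We have $\delta^2=-6$ if $|i-j|=1$, and $\delta^2=-4$ otherwise. Since $H^1(\mathcal O_Y(t))=0$ for all $t$, this proves (1), (2) and the case $i=j$ of (3).

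The class $\delta+H$ has degree $4$ and square at least $-2$, so it is effective. For degree reasons it is represented by an integral curve $C$. Then $H^1(\mathcal O_Y(-C))=0$, and $H^1(\delta+H)=0$ by duality. Together with $H^2(\delta)=0$, this says that $\delta$ is $2$-regular in the sense of Castelnuovo and Mumford. Hence $H^1(\delta+tH)=0$ for $t\ge1$. Duality, applied to $-\delta$, gives the same for $t\le-1$.
\end{proof}

The bundle $P$ below is modelled on the middle projective module over the preprojective algebra of type $A_3$.

\begin{lem}\label{lem:bundle}
There are exact sequences of Ulrich bundles on $Y$
\[
0\to L_1\oplus L_3\to E\to L_2\to0,\qquad 0\to L_2\to P\to E\to0
\]
with the following properties.
\begin{enumerate}
\item $\Hom(P,L_i)=0=\Hom(L_i,P)$ for $i=1,3$.
\item $\End(P)=\CC\oplus\CC\varepsilon$, where $\varepsilon$ is the composite $P\to E\to L_2\to P$, and $\varepsilon^2=0$.
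\item $T=P\oplus L_1\oplus L_3$ satisfies $\Ext^1(T,T(t))=0$ for all $t\in\mathbb Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Throughout, $i\in\{1,3\}$. Define $E$ by nonzero classes $\xi_i\in\Ext^1(L_2,L_i)$. The long exact sequences give
\[
\Hom(E,L_i)=0,\qquad\Hom(L_2,E)=0,\qquad\Hom(L_i,E)=\CC.
\]
In the exact sequence
\[
\Ext^1(E,L_2)\to\Ext^1(L_1,L_2)\oplus\Ext^1(L_3,L_2)\to\Ext^2(L_2,L_2)=\CC,
\]
the second map is composition with $\xi_1$ and $\xi_3$. By Serre duality it is bijective on each summand. So some $\eta\in\Ext^1(E,L_2)$ has nonzero restriction to both $L_1$ and $L_3$. Define $P$ by $\eta$.

We have $\Hom(P,L_i)=0$, since the same holds for $E$ and $L_2$. The connecting map $\Hom(L_i,E)\to\Ext^1(L_i,L_2)$ is injective by the choice of $\eta$, so $\Hom(L_i,P)=0$. This is (1).

Next, $\Hom(L_2,P)=\CC$. As $P$ is filtered by $L_2,L_1,L_3,L_2$, we get $\dim\End(P)\le2$. Since $\varepsilon\ne0$ and $\varepsilon^2=0$, (2) follows.

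For $t\ne0$, assertion (3) follows from Lemma \ref{lem:lines}\,(3). For $t=0$ we use the Euler form. It is symmetric, with $\chi(L_j,L_j)=2$, $\chi(L_i,L_2)=-1$ and $\chi(L_1,L_3)=0$. Hence $\chi(P,L_i)=0$ and $\chi(P,P)=4$. By (1), (2) and duality, the groups $\Ext^1(P,L_i)$, $\Ext^1(L_i,P)$ and $\Ext^1(P,P)$ vanish. The remaining groups vanish by Lemma \ref{lem:lines}\,(2).
\end{proof}

Let $(R,\mm)$ be the completion of the homogeneous coordinate ring $A$ of $Y$ at its vertex. For an Ulrich bundle $U$, let $\widehat U$ be the completion of $\Gamma_*(U)$.

\begin{thm}\label{thm:quartic}
The finite direct sums of copies of $\widehat P$, $\widehat L_1$ and $\widehat L_3$ form a \KE{5}-closed subcategory $\X$ of $\catmod R$. It is not an $m$-fold torsion-free class for any $m$. Hence Uchida's question has a negative answer over $R$ for every $n\ge6$.
\end{thm}
\begin{proof}
By Fact \ref{fct:K3}\,(3), the functor $U\mapsto\widehat U$ is exact on Ulrich bundles, and $\widehat U$ has depth three. Writing $\overline M=M/(x_1,x_2,x_3)M$, we have $\overline{\widehat U}=\widehat U/\mm\widehat U=H^0(U)$. A map $\varphi\colon\widehat U\to\widehat V$ is a convergent sum of graded maps of degrees $t\ge0$. Its part of degree zero is a morphism $\varphi_0\colon U\to V$, and $\overline\varphi=H^0(\varphi_0)$.

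We first check closure under extensions. The sheafification of a graded extension of $\Gamma_*(T)$ by $\Gamma_*(T)(t)$ splits by Lemma \ref{lem:bundle}\,(3). All three modules have depth three, so we recover the extension by applying $\Gamma_*$, and it splits too. Thus $\Ext^1_A(\Gamma_*(T),\Gamma_*(T))=0$. By completion, $\Ext^1_R(\X,\X)=0$.

Next, let $X^0\xrightarrow{d^0}X^1\xrightarrow{d^1}\cdots\to X^5$ be a minimal complex in $\X$ that is exact at $X^1,\dots,X^4$. Put $Z^0=\Ker d^0$ and $Z^{j+1}=\Ima d^j$. The sequences
\[
0\to Z^j\to X^j\to Z^{j+1}\to0\qquad(0\le j\le4)
\]
are exact. The depth lemma gives $\depth Z^5\ge1$, $\depth Z^4\ge2$, and $\depth Z^j\ge3$ for $j\le3$. So the sequences with $j=0,1,2$ stay exact modulo $x_1,x_2,x_3$. It follows that $\overline{X^0}\to\overline{X^1}\to\overline{X^2}$ is exact.

By Nakayama's lemma, an endomorphism $\varphi$ of $\widehat U$ is invertible if $\varphi_0$ is. By minimality and Lemma \ref{lem:bundle}\,(1),\,(2), each $\overline{d^j}$ is therefore a matrix of multiples of $H^0(\varepsilon)$ between the copies of $H^0(P)$. The map $H^0(\varepsilon)$ factors through the four-dimensional space $H^0(L_2)$, while $\dim H^0(P)=16$. Consequently
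\[
\dim\overline{X^1}=\rank\overline{d^0}+\rank\overline{d^1}\le\tfrac14\dim\overline{X^1}+\tfrac14\dim\overline{X^1},
\]
and $X^1=0$. By Lemma \ref{lem:minimal}, $\X$ is closed under $5$-kernels.

Finally, the modules of rank one in $\X$ are $\widehat L_1$ and $\widehat L_3$. Every map from $\widehat L_2$ to either of them vanishes modulo $\mm$, so $\widehat L_2\notin\X$. On the other hand, $0\to\widehat L_2\to\widehat P\to\widehat E\to0$ is exact, and $\widehat E\in\Filt\{\widehat L_1,\widehat L_2,\widehat L_3\}$. Lemma \ref{lem:obstruction} completes the proof.
\end{proof}

\section{Classifying several subcategories of maximal Cohen--Macaulay modules}\label{s:cm}

In this section, $R$ is a Cohen--Macaulay ring and $Q$ is its total ring of fractions, which is artinian. The category $\cm R$ consists of the modules $M$ with $\depth M_\pp\ge\htt\pp$ for all $\pp$. For $\Phi\subseteq\Min R$, put
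\[
\cm_\Phi R=\{M\in\cm R\mid M_\pp=0\text{ for all }\pp\in\Min R\setminus\Phi\}.
\]
This is a Serre subcategory of $\cm R$.

Until the end of the proof of Theorem \ref{thm:cm}, we assume that $\dim R\le2$. The depth lemma has two consequences. First, $\cm R$ is KE-closed. In particular, it contains $\Hom_R(R/\pp,R)$ for $\pp\in\Min R$, so $\Ass(\cm_\Phi R)=\Phi$. Second, if $A\subseteq B$ are in $\cm R$ and $Q\otimes_R(B/A)=0$, then
\begin{equation}\label{eq:height}
\text{every }\qq\in\Ass(B/A)\text{ has height one and lies in }\Supp A=\Supp B.
\end{equation}

\begin{lem}\label{lem:generic}
Let $\X\subseteq\cm R$ be additive and closed under extensions, and let $\Phi\subseteq\Min R$. Suppose that $\X$ contains a nonzero torsion-free $R/\pp$-module for each $\pp\in\Phi$. Then for every $M\in\cm_\Phi R$ there are $a\ge1$, $N\in\X$, and injections $M^a\to N$ and $N\to M^a$ that become bijective over $Q$.
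\end{lem}
\begin{proof}
The modules $Q\otimes_RN$ with $N\in\X$ are closed under extensions in $\catmod Q$. Indeed, $\Ext^1$ commutes with localization, and multiplying an extension class by a unit does not change its middle term. These modules include $\kappa(\pp)^a$ for all $\pp\in\Phi$, where $a$ is a common multiple of the ranks of the given modules. Since $Q\otimes_RM^a$ is filtered by such modules, it is isomorphic to $Q\otimes_RN$ for some $N\in\X$. Clearing denominators gives the two maps. They are injective because regular elements of $R$ are regular on $M$ and $N$.
\end{proof}

For torsion classes, the following lemma takes the place of Corollary \ref{cor:curve}.

\begin{lem}\label{lem:up}
Let $\T$ be a torsion class of $\cm R$. If $N\subseteq M$ with $N\in\T$, $M\in\cm R$ and $Q\otimes_R(M/N)=0$, then $M\in\T$.
\end{lem}
\begin{proof}
By \eqref{eq:height} and Fact \ref{fct:basic}\,(4), $M/N$ is filtered by torsion-free $R/\qq$-modules, where $\htt\qq=1$ and $N_\qq\ne0$. Apply Lemmas \ref{lem:generate} and \ref{lem:split} to each factor, and pass to a common power. We obtain $a\ge1$ and a chain
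\[
N^a=M_0\subseteq M_1\subseteq\cdots\subseteq M_l=M^a
\]
in which each $M_i/M_{i-1}$ lies in $\Fac\T$ and has only associated primes of height one. The associated primes of $M^a/M_i$ then have height one as well, so $M_i\in\cm R$ by the depth lemma.

Suppose that $M_{i-1}\in\T$, and choose a surjection $C\to M_i/M_{i-1}$ with $C\in\T$. Its pullback along $M_i\to M_i/M_{i-1}$ is an extension of $C$ by $M_{i-1}$, so it lies in $\T$. It maps onto $M_i$ with kernel in $\cm R$, and thus $M_i\in\T$. By induction $M^a\in\T$, and hence $M\in\T$.
\end{proof}

\begin{thm}\label{thm:cm}
Let $R$ be a Cohen--Macaulay ring with $\dim R\le2$. If $\X$ is a torsion-free class or a torsion class of $\cm R$, then $\X=\cm_\Phi R$ for $\Phi=\Ass\X$. Hence these two kinds of subcategories coincide with the Serre subcategories of $\cm R$, and $\Ass$ maps them bijectively onto the subsets of $\Min R$.
\end{thm}
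\begin{proof}
Clearly $\X\subseteq\cm_\Phi R$. Take $M\in\cm_\Phi R$.

Suppose that $\X$ is a torsion-free class of $\cm R$. It is then a $3$-fold torsion-free class of $\catmod R$, so it is KE-closed by Corollary \ref{cor:collapse}. For $\pp\in\Phi$, choose $C\in\X$ with $\pp\in\Ass C$. Then $\Hom_R(R/\pp,C)$ is a nonzero torsion-free $R/\pp$-module in $\X$. Lemma \ref{lem:generic} gives an inclusion $M^a\subseteq N$ with $N\in\X$ and $Q\otimes_R(N/M^a)=0$. By \eqref{eq:height} and Corollary \ref{cor:curve}, we have $N/M^a\in\X^\sharp$. Thus $M^a\in\X$ and $M\in\X$.

Suppose that $\X$ is a torsion class of $\cm R$. By Lemmas \ref{lem:generic} and \ref{lem:up}, it suffices to find a nonzero torsion-free $R/\pp$-module in $\X$ for each $\pp\in\Phi$. Choose $C\in\X$ with $\pp\in\Ass C$, and put $W=\Hom_R(R/\pp,R)$. By Fact \ref{fct:basic}\,(1), there is a nonzero map $h\colon C\to W$. Define $Z\subseteq W$ by requiring $Z/h(C)$ to be the $R/\pp$-torsion submodule of $W/h(C)$. Then $W/Z$ is torsion-free over $R/\pp$, so $Z\in\cm R$ by the depth lemma.

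As $Q\otimes_R(Z/h(C))=0$, there is a regular element $x\in R$ with $xZ\subseteq h(C)$. Put $C'=h^{-1}(xZ)$. The exact sequence
\[
0\to\Ker h\to C'\to xZ\to0
\]
is a conflation of $\cm R$, because $\Ker h\in\cm R$ and $xZ\cong Z$. We have $C\cong xC\subseteq C'$, and $x$ kills $C'/xC$. So $C'\in\X$ by Lemma \ref{lem:up}, and therefore $Z\in\X$.
\end{proof}

Finally, we show that the bound on the dimension cannot be raised. Let $R=\CC[[a,b,c,d]]/(ad-bc)$, and consider the ideals $M=(a,b)$ and $M'=(a,c)$. By Kn\"orrer's periodicity theorem, $R$, $M$ and $M'$ are the only indecomposable objects of $\cm R$ \cite[Chapter 12]{Yos}. It is well known that the divisor class group of $R$ is infinite cyclic, generated by $[M]=-[M']$.

\begin{thm}\label{thm:conifold}
The subcategory $\add M$ is a nonzero proper Serre subcategory of $\cm R$, with the same depth function as $\cm R$. It is a $4$-fold torsion-free class of $\catmod R$, but it is not \KE{2}-closed and hence not $3$-fold.
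\end{thm}
\begin{proof}
For $N\in\cm R$, write its determinant class as $c(N)[M]$, and put $\theta(N)=\rank N-c(N)$. The function $\theta$ is additive on short exact sequences, and
\[
\theta(M)=0,\qquad\theta(R)=1,\qquad\theta(M')=2.
\]
So $\theta\ge0$ on $\cm R$, and its zero locus $\add M$ is a Serre subcategory. Both $\add M$ and $\cm R$ have the depth function $\pp\mapsto\htt\pp$. The category $\cm R$ consists of the modules of depth at least three, so it is $3$-fold, as in the proof of Corollary \ref{cor:collapse}\,(2). Thus $\add M$ is $4$-fold.

The middle term of any self-extension of $M$ lies in $\add M$ and has rank two, so it is isomorphic to $M^2$. By Miyata's theorem \cite{Miy}, a short exact sequence in $\catmod R$ splits if its middle term is isomorphic to the direct sum of its end terms. Hence $\Ext^1_R(M,M)=0$. Also $\End_R(M)=R$, since $R$ is normal. Applying $\Hom_R(-,M)$ to a free resolution of $M$ now gives an exact sequence
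\[
0\to R\to M^{b_0}\to M^{b_1}\to M^{b_2}.
\]
As $R\notin\add M$, the subcategory $\add M$ is not closed under $2$-kernels.
\end{proof}

\begin{thebibliography}{IMST}
\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.
\bibitem[Gab]{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.
\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[IMST]{IMST} K. Iima, H. Matsui, K. Shimada and R. Takahashi, \emph{When is a subcategory Serre or torsion-free?}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024), 831--857.
\bibitem[KS1]{KS1} T. Kobayashi and S. Saito, \emph{When are KE-closed subcategories torsion-free classes?}, arXiv:2309.01044.
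\bibitem[KS2]{KS2} T. Kobayashi and S. Saito, \emph{Classifying KE-closed subcategories over a commutative noetherian ring}, arXiv:2509.05767.
\bibitem[KTT]{KTT} S. Kosaka, R. Takahashi and G. Tanigawa, \emph{Torsion pairs in subcategories of modules over a commutative ring}, arXiv:2608.14255.
\bibitem[MT]{MT} H. Matsui and R. Takahashi, \emph{Filtrations in module categories, derived categories, and prime spectra}, Int. Math. Res. Not. IMRN (2022), doi:10.1093/imrn/rnaa284.
\bibitem[Miy]{Miy} T. Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. \textbf{7} (1967), 65--69.
\bibitem[Mor]{Mor} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.
\bibitem[Sai]{Sai} S. Saito, \emph{Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories}, arXiv:2304.06918.
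\bibitem[SW]{SW} D. Stanley and B. Wang, \emph{Classifying subcategories of finitely generated modules over a Noetherian ring}, J. Pure Appl. Algebra \textbf{215} (2011), 2684--2693.
\bibitem[Tak]{Tak} R. Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 767--782.
\bibitem[Uch]{Uch} Y. Uchida, \emph{A characterization of $2$-fold torsion classes induced by $\tau$-rigid modules}, arXiv:2503.11184.
\bibitem[Yos]{Yos} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, Cambridge University Press, 1990.
\end{thebibliography}

\end{document}
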